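# Simple weight modules for toroidal and extended affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple weight modules with finite-dimensional weight spaces over toroidal Lie algebras, twisted or untwisted, in any number of variables. We make no assumption of integrability or boundedness, and no assumption on the level. For every extended affine Lie algebra we prove a parabolic induction theorem and determine whether cuspidal modules exist.

## 1. Introduction

We work over $\mathbb C$. A *Harish-Chandra (HC) module* is a weight module with finite-dimensional weight spaces. It is *bounded* if their dimensions are bounded, and *cuspidal* if all real root vectors act bijectively.

### Previous results

- **Finite-dimensional simple Lie algebras.** Fernando [F] showed that simple HC modules are parabolically induced from cuspidal ones, and that cuspidal modules occur only in types A and C. Mathieu [M] classified the cuspidal modules.
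- **Current algebras.** Britten, Lau and Lemire [BLL] classified the simple bounded modules, and Lau [L] classified all simple HC modules. Degree derivations are absent there, so loop modules and modules of nonzero level do not occur.
- **Affine algebras.** After work of Chari and Pressley [C, CP] and Futorny and Tsylke [FT], the classification was given in a preprint of Dimitrov and Grantcharov [DG].
- **Two or more variables.** The integrable simple HC modules over toroidal algebras are known [R, RS, P1]. Pal [P2, P3] studied untwisted algebras under the stronger condition that the degree derivations alone have finite-dimensional weight spaces. For toroidal and extended affine algebras he classified such modules in nullity 2. In higher nullity he obtained only a "generalized highest weight" property. Families of HC modules were constructed in [BB, BZ].

To my knowledge, neither the classification nor the parabolic induction theorem for general HC modules was known in any nullity $\ge2$.

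### Parabolic induction

Let $E=\bigoplus_{\beta\in R}E_\beta$ be a Lie algebra, decomposed into root spaces under a finite-dimensional abelian subalgebra $H$. Assume that $\Lambda=\mathbb ZR$ is finitely generated and that the following hold.

**(E1)** There is an additive map $\Lambda\to H$, $\beta\mapsto\beta^\sharp$, such that the pairing $(\lambda,\beta)=\lambda(\beta^\sharp)$ is symmetric, rational and positive semidefinite on $\Lambda$. Let $\Lambda^0$ be its radical. The set $R^\times=R\setminus\Lambda^0$ of *real roots* maps onto an irreducible finite root system in $\Lambda/\Lambda^0$, possibly nonreduced.

**(E2)** For $\beta\in R^\times$ we have $E_{\pm\beta}=\mathbb Ce_{\pm\beta}$, with $[e_\beta,e_{-\beta}]=h_\beta:=2\beta^\sharp/(\beta,\beta)$.

**(E3)** $R^\times+Z=R^\times$ for some subgroup $Z\subset\Lambda^0$ of finite index.

Every extended affine Lie algebra (EALA) satisfies these axioms, with $Z=12\Lambda^0$ [AABGP, Ne]. So do toroidal and full toroidal algebras. The real root vectors generate an ideal, the *core*.

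For a homomorphism $\varphi:\Lambda\to\mathbb Z$ put
$$E^j=\bigoplus_{\varphi(\beta)=j}E_\beta,\qquad E^+=\bigoplus_{j>0}E^j,\qquad \Gamma=\Lambda^0\cap\ker\varphi,\qquad Y=\Gamma\cap Z.$$
Let $T$ be a simple weight $E^0$-module, with $E^+$ acting by zero. The induced $E$-module has a unique simple quotient $V(\varphi,T)$, and $T$ is its space of $E^+$-invariants.

The *level* of a simple weight module is the homomorphism $c:\Lambda^0\to\mathbb C$ given by $c(\delta)=(\lambda,\delta)$, for any weight $\lambda$.

**Theorem A.** *Let $E$ satisfy (E1)–(E3), and let $V$ be a simple HC module on which the core acts nontrivially.*

1. *$V\cong V(\varphi,T)$ for some $\varphi:\Lambda\to\mathbb Z$ and some $T$ on which all real root vectors of $E^0$ act bijectively.*
2. *For any such pair, $T$ is bounded and $c(\Gamma)=0$. In particular, $c(\Lambda^0)$ is cyclic.*
3. *The pair $(E^0\oplus E^+,T)$ is unique up to the group $W_F$ generated by the reflections $s_\beta$ for which $e_\beta$ and $e_{-\beta}$ are locally nilpotent on $V$.*

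The case $\varphi=0$ is the cuspidal case.

### The classification

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with Killing form $(\,|\,)$, graded by a finite group $\mathbb Z^n/Z$. Assume $\mathfrak g^{\bar0}\ne0$, and let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak g^{\bar0}$. Put $L=\bigoplus_{m\in\mathbb Z^n}\mathfrak g^{\bar m}t^m$.

Let $\mathcal K$ be spanned by symbols $t^mK_u$ ($m\in Z$, $u\in\mathbb C^n$), linear in $u$ and subject to $t^mK_m=0$. The *toroidal algebra* is $E=L\oplus\mathcal K\oplus D$. Here $D$ is spanned by the $n$ degree derivations, $\mathcal K$ is central in $L\oplus\mathcal K$, and
$$[xt^m,x't^{m'}]=[x,x']t^{m+m'}+(x|x')\,t^{m+m'}K_m .$$
Take $H=\mathfrak h\oplus\{K_u\}\oplus D$. Then (E1)–(E3) hold [Na], with $\Lambda\subset\mathfrak h^*\oplus\mathbb Z^n$. The algebra is *untwisted* if $Z=\mathbb Z^n$. The centreless core of every EALA is such an $L$, except for $\mathfrak{sl}_\ell$ over a quantum torus with a parameter that is not a root of unity [ABFP, Ne].

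Fix $\varphi$, and put
$$B=\mathbb C[t^\gamma:\gamma\in Y],\qquad \mathfrak L=(L\oplus\mathcal K)/\operatorname{span}\{t^mK_\gamma: m\in Z,\ \gamma\in\Gamma\}.$$
Then $\mathfrak L=\bigoplus_j\mathfrak L^j$ is a Lie algebra over $B$, and each $\mathfrak L^j$ is a finitely generated $B$-module. The image of $\mathcal K$ in $\mathfrak L$ is zero if $\Gamma=\Lambda^0$. Otherwise it is a free module $BK$ of rank one.

For $z\in(\mathbb C^\times)^n$ define $\mathrm{ev}_z:\mathfrak L^0\to\mathfrak g$ by $xt^m\mapsto z^mx$ and $BK\mapsto0$. Its image $\mathfrak l$ is the fixed subalgebra of the diagonalizable group $\operatorname{Hom}(\Lambda/(Z+\ker\varphi),\mathbb C^\times)$, so it is reductive. Let $\mathfrak l_j$ be its simple ideals. Write $\Delta(\mathfrak l)$ and $\Delta(\mathfrak l_j)$ for the sets of nonzero $\mathfrak h$-weights.

A *seed* is a nontrivial $\mathfrak L^0$-module
$$S=\mathbb C_\psi\otimes\bigotimes_{i=1}^r\mathrm{ev}_{z_i}^*\Big(\bigotimes_jW_{ij}\Big)\tag{1}$$
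with the following properties.

- **(S1)** $\psi$ is a character of $\mathfrak L^0$, and for each $x\in\mathfrak L^0$ the function $\gamma\mapsto\psi(t^\gamma x)$ is an exponential polynomial on $Y$.
- **(S2)** The $z_i$ define distinct characters of $Y$.
- **(S3)** Each $W_{ij}$ is a simple $\mathfrak l_j$-module. Either it is finite-dimensional, or $\mathfrak h$ projects onto a Cartan subalgebra of $\mathfrak l_j$ and $W_{ij}$ is a cuspidal HC module for that Cartan subalgebra.
- **(S4)** $\mathbb R\Delta(\mathfrak l)$ is the direct sum of the spaces $\mathbb R\Delta(\mathfrak l_j)$, taken over the pairs $(i,j)$ with $W_{ij}$ cuspidal.

In the untwisted case, (S4) says that for each $j$ exactly one $W_{ij}$ is cuspidal. The cuspidal $W_{ij}$ are listed in [M], so these data are explicit.

Put $\operatorname{Loop}(S)=\bigoplus_{\kappa\in\mathbb C^n}S\otimes t^\kappa$. An element $x\in\mathfrak L^0$ of degree $m$ acts as $x\otimes t^m$, and $D$ acts through $\kappa$. Write $T[\kappa]$ for $T$ with its $D$-weights shifted by $\kappa$. Write $S^z$ for the twist of $S$ by $x\mapsto z^mx$.

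**Theorem B.** *Let $E$ be a toroidal algebra.*

1. *For each $\varphi$ and each seed $S$, the $E^0$-module $\operatorname{Loop}(S)$ is a direct sum of shifts of one simple module.*
2. *The simple HC modules of $E$ are exactly the characters of $D$ and the modules $V(\varphi,T)$, where $T$ is a simple summand of $\operatorname{Loop}(S)$ for a seed $S$.*
3. *For fixed $\varphi$, two seeds $S,S'$ have a common summand if and only if $S'\cong S^z$ for some $z$.*

Proposition 10 also determines when $T[\kappa]\cong T$. Together with Theorem A(3), this gives all isomorphisms between the modules in the list.

**Theorem C.** *An EALA has a cuspidal simple HC module if and only if its centreless core is the untwisted Lie torus $\mathfrak g\otimes\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $\mathfrak g$ of type A or C.*

For EALAs with further derivations, and for the exceptional quantum tori, Theorem A reduces the classification to bounded modules $T$. We do not list those $T$.

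**Sources of the methods.** Lemma 1 is essentially Fernando's. Lemma 7 and Proposition 8 are inspired by the differentiators and covers of Billig and Futorny [BF]. Loop modules come from [CP], central operators from [R], and exponential polynomials from [BB, BZ]. Proposition 10 is a form of Clifford theory; compare [EK].

## 2. Proof of Theorem A

Let $P$ be the set of weights of $V$. It lies in one coset of $\Lambda$. We evaluate functionals on $\Lambda_{\mathbb R}=\mathbb R\otimes\Lambda$ on this coset by choosing a base point. Write $V_X=\bigoplus_{\mu\in X}V_\mu$, and put
$$I=\{\beta\in R^\times:e_\beta\text{ is injective on }V\},\qquad I_s=I\cap-I,\qquad F=R^\times\setminus(I\cup-I).$$
Call a real root *long* if it has maximal length. The long roots span $\Lambda_{\mathbb R}$. If $\beta$ is long, the vectors $e_{\beta+a}$ with $a\in Z$ commute.

**Lemma 1.**

(a) *If $\beta\in R^\times\setminus I$, then $e_\beta$ is locally nilpotent, and for each $\mu$ we have $\mu+k\beta\notin P$ for $k\gg0$.*

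(b) *Every real root in the convex cone generated by $I$ lies in $I$.*

(c) *$W_F$ preserves $P$, $I$ and $F$. Moreover $(F,I_s)=0$.*

*Proof.* (a) Since $\operatorname{ad}e_\beta$ is nilpotent, the vectors killed by a power of $e_\beta$ form a submodule. It is nonzero, so it is $V$.

If the string were unbounded above, there would be nonzero $v_i\in V_{\mu+k_i\beta}$ killed by $e_\beta$, with $k_i\to\infty$. For large $i$ the vectors $e_{-\beta}^{k_i}v_i\in V_\mu$ are nonzero. They realize infinitely many eigenvalues of the $\mathfrak{sl}_2$ Casimir element, which is impossible.

(b) A positive integer multiple of such a root is a sum of elements of $I$. Now use $P+I\subset P$ and (a).

(c) The invariance of $P$ is $\mathfrak{sl}_2$-theory, and $P$ determines $I$ by (a). Suppose $\beta\in F$, $\gamma\in I_s$ and $(\beta,\gamma)\ne0$. Then $\beta$ is in the span of $\gamma$ and $s_\beta\gamma$, which both lie in $I_s$. This contradicts (b). ∎

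**Lemma 2.** *Suppose $I\ne\emptyset$, and let $X$ be the cone of real functionals that are $\le0$ on $I$. Then all $W_F$-orbits in $X$ are finite. There is $\theta\in X$ such that every real root with $\theta(\beta)<0$ lies in $I$, and such that $\theta=0$ exactly when $I=R^\times$.*

*Proof.* The span of $I$ and $\Lambda^0$ is stable under every reflection $s_\beta$, because either $\beta\in\pm I$ or $\beta\in F$. By irreducibility this span is $\Lambda_{\mathbb R}$.

Let $\theta_0\in X$, and let $w\in W_F$ act trivially on $\Lambda/\Lambda^0$. Then $\eta=\theta_0w-\theta_0$ vanishes on $\Lambda^0$, and $\theta_0w^k=\theta_0+k\eta\in X$ for all $k\in\mathbb Z$. Hence $\eta(I)=0$, so $\eta=0$. Such $w$ form a subgroup of finite index, so the orbits are finite.

If $I=R^\times$, take $\theta=0$. Otherwise Lemma 1(b) gives a nonzero $\theta_0\in X$. Let $\theta$ be the average of its orbit. If $\theta$ were zero, $\theta_0$ would vanish on $\Lambda^0$ and on $I$, so $\theta\ne0$. By invariance, $\theta(F)=0$. Thus $\theta(\beta)<0$ implies $\beta\notin F\cup-I$, and so $\beta\in I$. ∎

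If $I\ne\emptyset$, fix $\theta$ as in Lemma 2. There is then a long root $\beta_0$ with
$$\beta_0+a\in I\quad\text{for all }a\in Z\text{ with }\theta(a)\le0.\tag{2}$$

If $I=\emptyset$, then $V$ is integrable and $c$ is rational-valued. In this case let $\theta$ be any rational extension of $c$ to $\Lambda$. Recall that $e_\beta$ is then injective on $V_\mu$ whenever $\mu(h_\beta)<0$.

In both cases, for each $\mu$ and each real root $\beta$,
$$e_{\beta+a}\text{ is injective on }V_{\mu+Z}\text{ for all }a\in Z\text{ with }\theta(a)\text{ sufficiently negative}.\tag{3}$$

**Lemma 3.** *For each $\mu$, the functional $\theta$ is bounded above on $P\cap(\mu+Z)$.*

*Proof.* Suppose not. Then $\theta\ne0$, so there is a real root $\beta\notin I$. Given $k\geq1$, choose $\delta\in Z$ with $\mu+\delta\in P$ and $\theta(\delta)$ very large. Write $-\delta=a_1+\dots+a_k$ with $a_i\in Z$ and all $\theta(a_i)$ very negative. By (3), $e_{\beta+a_k}\cdots e_{\beta+a_1}$ embeds $V_{\mu+\delta}$ in $V_{\mu+k\beta}$. So $\mu+k\beta\in P$ for all $k\ge1$, contradicting Lemma 1(a). ∎

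The next lemma excludes half-spaces of irrational slope. This is the main difficulty that is absent in the affine case.

**Lemma 4.** *The group $\theta(\Lambda^0)$ is discrete.*

*Proof.* Suppose $\theta(Z)$ is dense. Then $I\ne\emptyset$. Fix a long root $\beta$ and put $y_a=e_{\beta+a}$ for $a\in Z$. Some $y_a$ is injective, so we can choose $\lambda\in P$ with $(\lambda,\beta)\ne0$. By Lemma 3,
$$\sigma=\sup\theta\big(P\cap(\lambda+Z)\big)<\infty .$$
By Lemma 3 applied to $\lambda+\beta+Z$, there is a real number $A$ such that
$$y_aV_\mu=0\quad\text{if }\mu\in\lambda+Z,\ \theta(\mu)>\sigma-1,\ \theta(a)>A.\tag{4}$$

Let $\Sigma=\{a\in Z:A<\theta(a)<A+1,\ (\lambda,\beta+a)\ne0\}$. We claim that $\theta(\Sigma)$ is infinite. Otherwise $c(a)=-(\lambda,\beta)$ whenever $\theta(a)$ lies in some fixed open interval. Taking differences, $c(a)=0$ whenever $|\theta(a)|$ is small. Such $a$ generate $Z$ by density. So $c=0$ and $(\lambda,\beta)=0$, a contradiction.

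Choose $b\in Z$ such that $y_{b-a}$ is injective for all $a\in\Sigma$. Choose $\nu\in\lambda+Z$ with $\theta(\nu)<\sigma-A-2-\theta(\beta)$. All the operators $y_{b-a}y_a$ map $V_\nu$ to $V_{\nu+2\beta+b}$, and both spaces are finite-dimensional. Hence $V_\nu$ is killed by some operator
$$u=y_{b-a_1}y_{a_1}+\sum_{i=2}^rk_i\,y_{b-a_i}y_{a_i},\qquad k_i\in\mathbb C,\quad a_i\in\Sigma,\quad\theta(a_1)<\dots<\theta(a_r).$$

Choose $\mu\in P\cap(\lambda+Z)$ with $\theta(\mu)>\sigma-1$ and with $\theta(\mu+a_i-a_1)>\sigma$ for $i>1$. Take $0\ne v\in V_\mu$ and put $w=e_{-\beta-a_1}v$.

The root $\beta+a_1+\nu-\mu$ has negative $\theta$-value. Its root vector is therefore injective. This root vector commutes with $u$ and sends $w$ into $V_\nu$. It follows that $uw=0$.

On the other hand, $y_{a_i}w\in V_{\mu+a_i-a_1}=0$ for $i>1$. By (4), $y_{a_1}w=\mu(h_{\beta+a_1})v$, which is nonzero because $a_1\in\Sigma$. So $uw=y_{b-a_1}y_{a_1}w\ne0$, a contradiction. ∎

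Put $\Gamma=\Lambda^0\cap\ker\theta$ and $Y=\Gamma\cap Z$. By Lemma 4, $\Gamma$ has corank at most one in $\Lambda^0$. We show below that this agrees with the notation of the introduction.

**Lemma 5.** *If $\beta\in R^\times\setminus I$, then for each $\mu$ we have $P\cap(\mu+k\beta+\Gamma)=\emptyset$ for $k\gg0$.*

*Proof.* Since $\Gamma/Y$ is finite, it suffices to treat $Y$. Let $\mu+k\beta+\gamma\in P$ with $\gamma\in Y$. If $I\ne\emptyset$, then (2) gives $\mu+\beta_0+k\beta\in P$. If $I=\emptyset$, then $c(\gamma)=0$. So for $k$ large, independently of $\gamma$, applying $e_{-\beta-\gamma}$ gives $\mu+(k-1)\beta\in P$. In both cases Lemma 1(a) bounds $k$. ∎

### Construction of $\varphi$

First suppose $I\ne\emptyset$. Let $\mathcal C$ be the convex cone generated by $I$ and $\Gamma$. By Lemma 5 and the argument for Lemma 1(b), $\mathcal C\cap R^\times=I$.

The cone $\mathcal C$ is finitely generated. This is clear if $\Gamma=\Lambda^0$. Otherwise write $Z=Y\oplus\mathbb Z\delta$ with $\theta(\delta)>0$. Then $\delta\notin\mathcal C$. Also $-\delta\in\mathcal C$, because $\pm\beta-k\delta\in I$ for real $\beta$ and large $k$. In each of the finitely many $Z$-cosets in $R^\times$, choose an element of $I$ with maximal $\theta$-value. These elements, together with $-\delta$ and $\Gamma$, generate $\mathcal C$.

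Hence there is a rational functional $\theta_1$ that vanishes on $\mathcal C\cap-\mathcal C$ and is negative on the rest of $\mathcal C$. After averaging over its finite $W_F$-orbit, we may assume $\theta_1(F)=0$. Then $\theta_1$ is negative on $I\setminus I_s$ and zero on $F\cup I_s$. On $\Lambda^0$ it is a positive multiple of $\theta$.

If $I=\emptyset$, put $\theta_1=\theta$.

In both cases, choose $\rho\in\mathbb ZF$ orthogonal to no element of $F$. The function $(\rho,\cdot)$ is bounded on $R$, and it vanishes on $I_s$ by Lemma 1(c). For large $N$, let $\varphi$ be an integer-valued positive multiple of $N\theta_1+(\rho,\cdot)$. For real roots $\beta$ we then have
$$\varphi(\beta)=0\iff\beta\in I_s,\qquad\qquad\varphi(\beta)>0\implies\beta\notin I.\tag{5}$$

### Proof of (1)

Let $v\ne0$ be a weight vector. The set $R$ meets finitely many $Z$-cosets, so Lemma 3 gives $j_0$ with $E^jv=0$ for $j>j_0$.

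The roots with $0<\varphi\le j_0$ lie in finitely many cosets $\beta_i+\Gamma$, with $\beta_i\in R$. Each $\beta_i$ satisfies the conclusion of Lemma 5. This follows from (5) if $\beta_i$ is real, and from Lemma 3 otherwise.

Order a PBW basis of $U(E^+)$ by these cosets, with the $E^j$ for $j>j_0$ on the right. Applying the cosets one at a time shows that the weights of $U(E^+)v$ lie in finitely many $\Gamma$-cosets. So $U(E^+)v$ has a weight vector with maximal $\varphi$-value, and $E^+$ kills it.

This vector generates $V$. Therefore $\varphi$ attains a maximum on $P$. The sum $T$ of the weight spaces where it does so is a simple $E^0$-module, and $V\cong V(\varphi,T)$. By (5), the real root vectors of $E^0$ act bijectively.

### Proof of (2)

Now let $(\varphi,T)$ be any pair as in (1). Then $\varphi$ is bounded above on $P$, and (5) holds.

*On $\Lambda^0$, the functional $\varphi$ is a positive multiple of $\theta$.* There are $\lambda\in P$ and $\beta\in R^\times$ such that $\lambda+\beta+a\in P$ for all $a\in Z$ with $\theta(a)\le0$. If $I\ne\emptyset$, this is (2). If $I=\emptyset$, choose $\lambda(h_\beta)<0$, which is possible since the core acts nontrivially. So $\varphi=k\theta$ on $\Lambda^0$ for some $k\ge0$.

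Suppose $k=0$ and $\theta(Z)\ne0$. By (3), $P$ meets $\lambda+j\alpha+Z$ for every real $\alpha$ and every $j\ge0$. This forces $\varphi=0$. Then $I=R^\times$ and $\theta=0$, a contradiction. Thus the two definitions of $\Gamma$ agree.

*There is a real root $\beta_1$ such that*
$$e_{\beta_1+\gamma}\text{ is injective on }T\text{ for all }\gamma\in Y.\tag{6}$$
If $I\ne\emptyset$, take $\beta_1=\beta_0$. If $I=\emptyset$, the weights of $T$ lie in one coset $\lambda+\Gamma$, and any $\beta_1$ with $\lambda(h_{\beta_1})<0$ works. Such a root exists. Otherwise integrability would force all real root vectors to kill $T$, and then the core would kill $V$.

By (6), $\dim T_{\mu+\gamma}\le\dim V_{\mu+\beta_1}$ for $\gamma\in Y$. The weights of $T$ lie in one coset of $\mathbb ZI_s+\Gamma$, and their multiplicities are invariant under $\mathbb ZI_s$. So $T$ is bounded.

Bernstein's inequality says that nonzero modules over the second Weyl algebra have Gelfand–Kirillov dimension at least 2. It has the following consequence.

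**(W)** *The second Weyl algebra cannot act, with homogeneous generators, on a nonzero $\mathbb Z$-graded space whose components have bounded dimension.*

Let $0\ne\gamma\in Y$ and let $\beta$ be long. The vectors $e_{\pm\beta}$ and $e_{\pm(\gamma-\beta)}$ satisfy the defining relations of affine $\mathfrak{sl}_2$ [K, Theorem 9.11]. Its central element acts by $2c(\gamma)/(\beta,\beta)$. Its homogeneous Heisenberg subalgebra preserves each $T_{\mu+\mathbb Z\gamma}$. So (W) gives $c(\gamma)=0$.

### Proof of (3)

Let $(\varphi,T)$ and $(\varphi',T')$ be two pairs as in (1). After a positive rescaling, $\varphi$ and $\varphi'$ agree on $\Lambda^0$.

The real functionals with this restriction form a Euclidean affine space. For $\beta\in F$, the element $s_\beta$ acts on it as the reflection in the hyperplane $\{\eta:\eta(\beta)=0\}$. These hyperplanes form a locally finite $W_F$-stable family, so $W_F$ is transitive on its chambers.

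Thus for some $w\in W_F$, the functionals $\varphi w$ and $\varphi'$ have the same signs on $F$. By (5) and Lemma 1(c), they have the same signs on all of $R$. The element $w$ is implemented on $E$ and on $V$ by products of exponentials of the $e_\beta$ with $\beta\in F$. It identifies the two parabolic subalgebras, and hence the spaces of invariants $T'$ and $T$. This proves Theorem A. ∎

## 3. Removing the grading

In this section and the next, $E$ is toroidal. The algebra $L$ is graded-simple and $L\oplus\mathcal K$ is perfect. So every real root vector generates $L\oplus\mathcal K$ as an ideal. In particular the core is $L\oplus\mathcal K$, and the simple weight modules killed by the core are the characters of $D$.

Let $V=V(\varphi,T)$ be as in Theorem A.

**Lemma 6.** *The elements $t^mK_\gamma$ with $\gamma\in\Gamma$ act by zero. Hence $V$ is an $\mathfrak L$-module.*

*Proof.* By simplicity, a homogeneous element of $\mathcal K$ acts by zero or bijectively. By Schur's lemma, the bijective ones and their inverses generate a graded algebra $\mathbb F\cong\mathbb C[Y_0]$, for a subgroup $Y_0\subset Z$. Since $P+Y_0=P$, we have $Y_0\subset Y$.

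Let $\mu$ be a weight of $T$, let $\chi:\mathbb F\to\mathbb C$ be an algebra homomorphism, and put
$$W=T_{\mu+Y}/(\ker\chi)T_{\mu+Y}.$$
This space is graded by $Y/Y_0$. Its components have bounded dimension, and the component of degree zero is nonzero.

Take $h\in\mathfrak h$ with $(h|h)=1$. Suppose $t^mK_\gamma$ acts nontrivially for some $\gamma\in Y$. Then $m\in Y_0$, and for $k\ne0$ the commutator
$$[ht^{k\gamma},ht^{m-k\gamma}]=k\,t^mK_\gamma$$
acts on $W$ by a nonzero scalar. If $Y/Y_0$ is finite, taking traces gives a contradiction, as in [BLL].

Otherwise we may choose $\gamma$ of infinite order in $Y/Y_0$, because $Y$ is not a union of two proper subgroups. Consider the four elements $ht^{k\gamma}$ and $ht^{m-k\gamma}$ for $k=1,2$. Their remaining commutators have degrees outside $Y_0$, so they act by zero. These elements therefore define an action of the second Weyl algebra on $\bigoplus_kW_{k\gamma}$. This contradicts (W). ∎

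Let $\mathfrak L\otimes_{\mathbb C}\mathfrak L$ act on $V$ by $x\otimes x'\mapsto xx'$. It is a module over $B\otimes B$. Define $\iota:B\to B\otimes B$ by $\iota(t^\gamma)=t^\gamma\otimes t^{-\gamma}$. Call an ideal *cofinite* if it has finite codimension.

**Lemma 7.** *For each $\xi\in\mathfrak L\otimes\mathfrak L$ and each $\mu$, there is a cofinite ideal $J\subset B$ such that $\iota(J)(B\otimes B)\xi$ annihilates $V_{\mu+Y}$.*

*Proof.* Let $y=e_\beta$ with $\beta$ long. If $I\ne\emptyset$, take $\beta=\beta_0$.

*Step 1. There are finitely many weight spaces such that any element of $(B\otimes B)(y\otimes y)$ that kills them also kills $V_{\mu+Y}$.*

If $I\ne\emptyset$, the single space $V_{\mu+\beta}$ suffices. Indeed, $t^{-\gamma}y$ embeds $V_{\mu+\gamma}$ in it and commutes with $By$.

Suppose $I=\emptyset$. Take $0\ne v\in T_\lambda$ and put $\alpha=-\beta_1$, with $\beta_1$ as chosen for (6). Then $\varphi(\alpha)>0$ and $r=\lambda(h_\alpha)>0$. For $0\ne\gamma\in Y$, consider the module generated by $v$ under $\mathbb C[t^{\pm\gamma}]\langle e_\alpha,h_\alpha,e_{-\alpha}\rangle$. By integrability it has the weight $s_{\alpha+\gamma}s_\alpha\lambda=\lambda+r\gamma$. By PBW, some $t^{k\gamma}h_\alpha$ with $k\ne0$ therefore acts nontrivially on $v$.

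This element is central in $\mathfrak L^0$, since $\mathfrak L^0$ has no real roots. So it gives an isomorphism $T[k\gamma]\cong T$. Hence $V$ has an $\mathfrak L$-automorphism of degree $k\gamma$. The degrees of such automorphisms thus contain a subgroup of finite index in $Y$, which proves Step 1.

*Step 2. The lemma holds for $\xi=y\otimes y$.*

Let $N=\{b\in B\otimes B:(b\xi)V_{\mu+Y}=0\}$. It is graded by total degree. By Step 1 it has finite codimension in each degree.

Put $p_\gamma=t^\gamma\otimes1+1\otimes t^\gamma$. We have $[t^\gamma h_\beta,b\xi]=2p_\gamma b\xi$, and $t^\gamma h_\beta$ preserves $V_{\mu+Y}$. So $p_\gamma N\subset N$.

Both $t^\gamma\otimes1$ and $1\otimes t^\gamma$ are roots of $X^2-p_\gamma X+\tfrac12(p_\gamma^2-p_{2\gamma})$. Hence $B\otimes B$ has finitely many homogeneous generators $b_i$ as a module over the algebra generated by the $p_\gamma$. Put
$$J=\{f\in B:\iota(f)b_i\in N\text{ for all }i\}=\{f\in B:\iota(f)(B\otimes B)\subset N\}.$$
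The first description shows that $J$ has finite codimension. The second shows that it is an ideal.

*Step 3. The general case.*

Let $\mathcal G$ be the set of $\xi$ for which the lemma holds for all $\mu$. It is a $B\otimes B$-submodule. For a weight vector $u\in\mathfrak L$ put
$$u_1=\operatorname{ad}u\otimes1,\qquad u_2=1\otimes\operatorname{ad}u,\qquad u\cdot\xi=(u_1+u_2)\xi .$$
Since $b(u\cdot\xi)$ acts as $[u,b\xi]$, we have $u\cdot\mathcal G\subset\mathcal G$. So for $\xi\in\mathcal G$,
$$\iota(t^\gamma-1)\,u_1\xi=(1\otimes t^{-\gamma})\big((t^\gamma u)\cdot\xi\big)-u\cdot\xi\in\mathcal G .$$

Fix $\mu$. Choose one cofinite ideal $J$ that works for these elements as $\gamma$ runs over a basis of $Y$. Then $J\mathfrak m$ works for $u_1\xi$, where $\mathfrak m$ is the augmentation ideal of $B$.

Thus $\mathcal G$ is stable under $u_1$ and $u_2$ separately. It contains $y\otimes y$, and $y$ generates $\mathfrak L$ as an ideal. Therefore $\mathcal G=\mathfrak L\otimes\mathfrak L$. ∎

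Call a nontrivial simple $\mathfrak L^0$-module $S$ *finite* if:

- $(J\mathfrak L^0)S=0$ for some cofinite ideal $J\subset B$;
- $S$ is a direct sum of finite-dimensional $\mathfrak h$-weight spaces;
- the real root vectors of $\mathfrak L^0$ act injectively, and hence bijectively.

**Proposition 8.** *$T$ is a quotient of $\operatorname{Loop}(S)$ for a finite module $S$.*

*Proof.* If $\mathfrak L^0T=0$, then $V(\varphi,T)$ is a character of $D$, which is excluded. So there are weight vectors $x\in\mathfrak L^0$ and $v\in T$ with $xv\ne0$.

The algebra $\mathfrak L$ acts on the product $\prod_\mu V_\mu$. In this product consider the nonzero $\mathfrak h$-weight vector
$$g=\sum_{\gamma\in Y}(t^\gamma x)v,$$
and put $M=U(\mathfrak L^0)g\subset\prod_\mu T_\mu$.

For $f\in B$ and a weight vector $u\in\mathfrak L$, the components of $(fu)g$ are
$$\big(\iota(f)(1\otimes t^\gamma)(u\otimes x)\big)v,\qquad\gamma\in Y.$$
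Put $j=\varphi(\beta_1)$, with $\beta_1$ as in (6). Apply Lemma 7 with $u$ running over finitely many $B$-module generators of $\mathfrak L^0+\mathfrak L^j$. We obtain a cofinite ideal $J$ such that $J(\mathfrak L^0+\mathfrak L^j)$ kills $g$. This space is normalized by $\mathfrak L^0$, so it kills $M$.

We claim that the $\mathfrak h$-weight spaces of $M$ are finite-dimensional. The weights of $T$ with a given restriction to $\mathfrak h$ lie in finitely many $Y$-cosets. So it suffices to bound the space of vectors $(w_\gamma)\in\prod_{\gamma\in Y}T_{\mu+\gamma}$ killed by $Je_{\beta_1}$.

For each basis vector $\gamma_i$ of $Y$, the ideal $J$ contains a polynomial $\sum_{k=0}^{d_i}f_{ik}t^{k\gamma_i}$ with $f_{i0}f_{id_i}\ne0$. This gives the recurrence
$$\sum_{k=0}^{d_i}f_{ik}\,(t^{k\gamma_i}e_{\beta_1})\,w_{\gamma-k\gamma_i}=0\qquad(\gamma\in Y).$$
By (6), if $d_i$ consecutive components on a line in direction $\gamma_i$ vanish, then all components on that line vanish. So $(w_\gamma)$ is determined by its components in a fixed finite box. This proves the claim.

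The real root vectors of $\mathfrak L^0$ are injective on $M$, and the weights of $M$ lie in one coset of $\mathbb Z\Delta(\mathfrak l)$. Every submodule therefore has constant multiplicity on this coset. A nonzero submodule $S$ of least multiplicity is simple.

Sending $s\otimes t^\kappa$ to the component of $s$ of $D$-weight $\kappa$ defines a nonzero $E^0$-homomorphism $\operatorname{Loop}(S)\to T$. It is surjective because $T$ is simple. Since $\mathfrak L^0T\ne0$, the module $S$ is nontrivial. ∎

## 4. Proof of Theorem B

We use the following result.

**Evaluation theorem** [BLL, Theorem 4.5]. *Let $\mathfrak s$ be a finite-dimensional simple Lie algebra and $Q$ a finitely generated commutative unital algebra. Every simple bounded weight module of $\mathfrak s\otimes Q$ is a tensor product of simple HC modules of $\mathfrak s$, evaluated at distinct maximal ideals of $Q$.*

**Proposition 9.** *The finite $\mathfrak L^0$-modules are exactly the seeds.*

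*Proof.* We first describe $\mathfrak L^0/J\mathfrak L^0$ for a cofinite ideal $J$.

Suppose $K$ is present. Extend $\varphi$ linearly to $\mathfrak h^*\oplus\mathbb C^n$, and write $\varphi(\alpha+m)=\alpha(h_\varphi)+\varphi(m)$ with $h_\varphi\in\mathfrak h$. Normalize $K$ by $K_m=\varphi(m)K$. On $L^0$ the cocycle is
$$(x|x')\varphi(m)\,t^{m+m'}K=-(h_\varphi|[x,x'])\,t^{m+m'}K .$$
So $xt^m\mapsto xt^m-(h_\varphi|x)t^mK$ is a $B$-linear splitting, and $\mathfrak L^0\cong L^0\oplus BK$.

Let $Q=B/J$. The group $Q^\times$ is divisible, so $Y\to Q^\times$ extends to a homomorphism $\tau:\mathbb Z^n\to Q^\times$. For each homogeneous component $\mathfrak g_\alpha^{\bar m}$ of $\mathfrak l$, the exponents $m$ that occur in $L^0$ form one $Y$-coset. Hence $xt^m\mapsto x\otimes\tau(m)$ identifies $L^0/JL^0$ with $\mathfrak l\otimes Q$. Thus
$$\mathfrak L^0/J\mathfrak L^0\cong\mathfrak z\oplus\bigoplus_j\mathfrak l_j\otimes Q,\qquad\mathfrak z\text{ central}.\tag{7}$$

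*Finite modules are seeds.* Let $S$ be finite. The centre $\mathfrak z$ acts by a character $\psi$. A functional on $B$ vanishes on a cofinite ideal exactly when it is an exponential polynomial on $Y$. This gives (S1).

Choose a Cartan subalgebra $\mathfrak t\supset\mathfrak h$ of $\mathfrak l$. Then $\mathfrak t\otimes1$ has an eigenvector in an $\mathfrak h$-weight space of $S$, so it acts diagonally by simplicity. Its multiplicities are bounded, because the $\mathfrak h$-multiplicities are constant.

A simple weight module is determined by any one nonzero weight space, viewed as a module over the centralizer of the Cartan subalgebra. A finite-dimensional simple module over a tensor product of algebras is a tensor product of simple modules. It follows that $S$ is a tensor product of simple bounded modules over the summands in (7).

The evaluation theorem now gives the form (1), together with (S2). Here the $z_i$ are the reductions of $\tau$ at the maximal ideals of $Q$, and the $W_{ij}$ are simple HC modules with respect to $\mathfrak t$.

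Let $\mathcal C_{ij}$ be the cone generated by the roots that act injectively on $W_{ij}$. The support of $W_{ij}$ is stable under adding these roots. It also lies in finitely many translates of $\mathcal C_{ij}$, by PBW with the locally nilpotent root vectors placed on the right.

Put $\mathcal C=\bigoplus_{i,j}\mathcal C_{ij}$, and let $\pi:\mathcal C\to\mathbb R\Delta(\mathfrak l)$ be the sum of the restrictions to $\mathfrak h$. The cone and the map are rational. Since the $\mathfrak h$-multiplicities are finite, $\pi^{-1}(0)=0$. Since the $\mathfrak h$-support is a full coset of $\mathbb Z\Delta(\mathfrak l)$, the map $\pi$ is onto.

For $u\in\mathcal C$ there is therefore $u'\in\mathcal C$ with $\pi(u+u')=0$, and then $u'=-u$. So $\mathcal C$ is a vector space and $\pi$ is an isomorphism.

Apply Lemma 1(b),(c) to $\mathfrak l_j$. The injective roots of $W_{ij}$ form a symmetric set that is orthogonal to all the other roots. By irreducibility this set is empty or consists of all roots. So $W_{ij}$ is finite-dimensional or cuspidal. The bijectivity of $\pi$ now gives (S3) and (S4).

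*Seeds are finite.* By (S2) and the Chinese remainder theorem, $\mathfrak L^0$ maps onto $\mathfrak l^{\oplus r}$, so a seed is simple. By (S1) it is killed by some $J\mathfrak L^0$ with $J$ cofinite. By (S3) and (S4), its $\mathfrak h$-multiplicities are finite and its support is stable under a subgroup of finite index in $\mathbb Z\Delta(\mathfrak l)$. The proof of Lemma 1(a) then shows that all real root vectors act injectively. ∎

Replacing $z_i$ by another point that gives the same character of $Y$ composes $\mathrm{ev}_{z_i}$ with an automorphism of $\mathfrak l$. Fix one point for each character of $Y$. Then restriction to the centre and to the simple factors shows that $S$ determines $\psi$ and the nontrivial $W_{ij}$, together with their points.

For a seed $S$, let $G=\{z:S^z\cong S\}$. For $z\in G$ choose an isomorphism $\Theta_z:S^z\to S$; it is unique up to a scalar. Let $G_0$ consist of the $z\in G$ for which $\Theta_z$ commutes with all $\Theta_{z'}$, $z'\in G$.

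**Proposition 10.** *Let $S$ and $S'$ be seeds.*

(a) *$\operatorname{Loop}(S)$ is a direct sum of shifts of a simple module $T$.*

(b) *$\operatorname{Loop}(S)$ and $\operatorname{Loop}(S')$ have a common summand if and only if $S'\cong S^z$ for some $z$.*

(c) *$T[\kappa]\cong T$ if and only if $\kappa\in\Gamma$ and $z^\kappa=1$ for all $z\in G_0$.*

*Proof.* (a) Let $\mathcal U=\bigoplus_{\gamma\in\Gamma}\mathcal U_\gamma$ be the centralizer of $\mathfrak h$ in the augmentation ideal of $U(\mathfrak L^0)$. Fix a weight $\nu$ of $S$. Since $S$ is simple and nontrivial, $\mathcal Us=S_\nu$ for $0\ne s\in S_\nu$.

Finitely many monomials span $B/J$, and so does any translate of that set of monomials. Apply this to the first factor of each word in $\mathcal U$. Since $\Gamma/Y$ is finite, we obtain a finite set $\Omega\subset\Gamma$ with the following property: for every $\gamma\in\Gamma$, the spaces $\mathcal U_{\gamma+\Omega}$ and $\mathcal U$ have the same image in $\operatorname{End}S_\nu$.

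Let $N$ be the submodule of $\operatorname{Loop}(S)$ generated by $S_\nu\otimes\mathbb C[\Gamma]$. This generating space is the whole $\nu$-weight space of $N$. Every nonzero submodule of $N$ meets it, because real root vectors are injective. By the choice of $\Omega$, every nonzero submodule therefore meets the finite-dimensional space $\bigoplus_{\omega\in\Omega}S_\nu\otimes t^\omega$. An intersection of least dimension generates a simple submodule $T$.

The sum of the translates $t^\kappa T$ has the form $\operatorname{Loop}(S_1)$ for a nonzero submodule $S_1\subset S$. So it is all of $\operatorname{Loop}(S)$. This proves (a). It also shows that $N$ is a finite direct sum of modules $T[\gamma]$ with $\gamma\in\Gamma$.

(b) Extend $m\mapsto z^m$ to a character of $\mathbb C^n$. Rescaling $S\otimes t^\kappa$ by this character gives $\operatorname{Loop}(S)\cong\operatorname{Loop}(S^z)$.

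Conversely, suppose there is a common summand. Define $N'$ from $S'$ using the same $\nu$. Then $\operatorname{Hom}_{E^0}(N,N')$ is nonzero and finite-dimensional, and $\Gamma$ acts on it by conjugation with the $t^\gamma$. A common eigenvector is given on $S_\nu\otimes\mathbb C[\Gamma]$ by
$$s\otimes t^\gamma\mapsto z^\gamma\,\Theta(s)\otimes t^\gamma\tag{8}$$
for some $z$. Here $\Theta:(S^z)_\nu\to S'_\nu$ is a nonzero map of simple $\mathcal U$-modules. Hence $S^z\cong S'$.

(c) Consider the finite-dimensional semisimple algebra $\mathcal E=\operatorname{End}_{E^0}N$. By (8) and Schur's lemma, its $\Gamma$-eigenspaces are the lines given by the $\Theta_z$ with $z\in G$. In particular $\mathcal E^\Gamma=\mathbb C$.

For $\gamma\in\Gamma$, the logarithm of the unipotent part of its action is $\operatorname{ad}x$ for a unique nilpotent $x\in\mathcal E$. By uniqueness $x$ is $\Gamma$-invariant, so $x=0$. Thus $\Gamma$ acts diagonally, and the centre of $\mathcal E$ is spanned by the eigenvectors with $z\in G_0$.

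The centre is also the permutation module on the isomorphism classes of the $T[\gamma]$ with $\gamma\in\Gamma$. Comparing the two descriptions gives (c) for $\kappa\in\Gamma$. For $\kappa\notin\Gamma$, the modules $T$ and $T[\kappa]$ have different weights. ∎

**Completion of the proof.** Parts (1) and (3) of Theorem B are contained in Proposition 10. By Theorem A and Propositions 8–10, every simple HC module is on the list. It remains to show that each listed $V(\varphi,T)$ has finite multiplicities.

Choose a cofinite $J$ with $(J\mathfrak L^0)S=0$. The algebra $\mathfrak q=\mathfrak L/J\mathfrak L$ is graded by $\varphi$, with finite-dimensional components. Let $M$ be the $\mathfrak q$-module induced from the $\mathfrak q^{\ge0}$-module $S$. Each graded component
$$M^{-j}=U(\mathfrak q^{<0})^{-j}\otimes S$$
has finite-dimensional $\mathfrak h$-weight spaces.

The $E$-submodule of $\operatorname{Loop}(M)$ generated by $T$ has $V(\varphi,T)$ as a quotient. Its $\mu$-weight space lies in $(M^{-j})_\nu\otimes t^\kappa$, where $j$, $\nu$ and $\kappa$ are determined by $\mu$. So this weight space is finite-dimensional. ∎

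## 5. Proof of Theorem C

Every nonzero cuspidal HC module has a simple submodule. Indeed, the multiplicities of any submodule are invariant under the finite-index subgroup $\mathbb ZR^\times\subset\Lambda$, so the part supported on one $\Lambda$-coset has finite length.

By [Ne], an EALA modulo the centre of its core is $L\rtimes\mathcal D$. Here $L$ is the centreless core and $\mathcal D$ is a graded algebra of centroidal derivations.

Suppose $L=\mathfrak g\otimes A$ is untwisted of type A or C, where $A=\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Then $\mathcal D\subset\operatorname{Der}A$, and $W\otimes A$ is a cuspidal HC module for any cuspidal HC module $W$ of $\mathfrak g$.

Conversely, let $V$ be a cuspidal simple HC module. There are two cases.

**Case 1: $L$ is a multiloop Lie torus.** The core is a graded quotient of the universal central extension of $L$, which is $L\oplus\mathcal K$ [S]. So $V$, with its grading, is a cuspidal HC module for the toroidal algebra.

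Apply Theorem B to a simple submodule. We must have $\varphi=0$ and $\mathfrak l=\mathfrak g$. By (S3) and (S4), $\mathfrak h$ is a Cartan subalgebra of $\mathfrak g$ and $\mathfrak g$ has a cuspidal module. So $\mathfrak g$ has type A or C [F]. In a Lie torus every indivisible root occurs in degree zero. Hence $\mathfrak g^{\bar0}=\mathfrak g$, and $L$ is untwisted.

**Case 2: $L=\mathfrak{sl}_\ell(\mathbb C_q)$ with $\mathbb C_q$ noncommutative.** We derive a contradiction. Let $y(t^a)$ be the root vector of weight $\beta+a$ that lifts $t^aE_{12}$, and extend $y$ linearly. The operators $y(t^a)$ commute and act bijectively on a nonzero space $V_{\mu+\mathbb Z\beta+\mathbb Z^n}$.

These operators and their inverses generate a commutative graded algebra $\mathcal Y$ with a unit in each degree. Its degree-zero part $\mathcal Y_0$ embeds in $\operatorname{End}V_\mu$. A maximal ideal of $\mathcal Y_0$ therefore generates a minimal prime $\mathfrak p$, and
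$$\mathcal Y/\mathfrak p=\mathbb C[w_0^{\pm1},w_1^{\pm1},\dots,w_n^{\pm1}],\qquad y(t^a)\mapsto\xi(t^a)\,w_0w^a .$$
Here $w^a=w_1^{a_1}\cdots w_n^{a_n}$, and $\xi:\mathbb C_q\to\mathbb C$ is linear and nonzero on every monomial. We may take $\xi(1)=1$.

Write $u\circ v=\frac12(uv+vu)$. Bracketing with a homogeneous lift of $\frac12t^k(E_{11}-E_{22})$ is a derivation of $\mathcal Y$ that sends $y(t^a)$ to $y(t^k\circ t^a)$. In characteristic zero, derivations preserve minimal primes. The induced derivation of $\mathcal Y/\mathfrak p$ is homogeneous, so it multiplies $w_0w^a$ by $w^k$ times an affine function of $a$.

Hence $\xi(t^k\circ t^a)/\big(\xi(t^k)\xi(t^a)\big)$ is affine in $a$. It is symmetric in $k$ and $a$, and it equals 1 at $a=0$. So it equals $1+b(k,a)$ for a symmetric bilinear form $b$.

Put $u=t^k$ and $b_0=b(k,k)$. Computing $\xi(u^4)$ from $u^2\circ u^2$ and from $u\circ u^3$ gives
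$$(1+b_0)(1+4b_0)=(1+2b_0)(1+3b_0).$$
Thus $b_0=0$ for every $k$, so $b=0$ and $\xi$ is a homomorphism of Jordan algebras.

The identities
$$uvu=2u\circ(u\circ v)-u^2\circ v,\qquad[u,v]^2=4(u\circ v)^2-2uv^2u-2vu^2v$$
now give $\xi([u,v]^2)=0$ for all $u,v$. If $u$ and $v$ are noncommuting monomials, then $[u,v]^2$ is a nonzero multiple of a monomial, on which $\xi$ does not vanish. This is a contradiction. ∎

## References

[AABGP] B. Allison, S. Azam, S. Berman, Y. Gao, A. Pianzola, *Extended affine Lie algebras and their root systems*, Mem. AMS 126 (1997).

[ABFP] B. Allison, S. Berman, J. Faulkner, A. Pianzola, *Multiloop realization of extended affine Lie algebras and Lie tori*, Trans. AMS 361 (2009).

[BB] S. Berman, Y. Billig, *Irreducible representations for toroidal Lie algebras*, J. Algebra 221 (1999).

[BF] Y. Billig, V. Futorny, *Classification of simple $W_n$-modules with finite-dimensional weight spaces*, arXiv:1304.5458.

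[BLL] D. Britten, M. Lau, F. Lemire, *Weight modules for current algebras*, arXiv:1411.3788.

[BZ] Y. Billig, K. Zhao, *Weight modules over exp-polynomial Lie algebras*, J. Pure Appl. Algebra 191 (2004).

[C] V. Chari, *Integrable representations of affine Lie algebras*, Invent. Math. 85 (1986).

[CP] V. Chari, A. Pressley, *New unitary representations of loop groups*, Math. Ann. 275 (1986).

[DG] I. Dimitrov, D. Grantcharov, *Classification of simple weight modules over affine Lie algebras*, arXiv:0910.0688.

[EK] A. Elduque, M. Kochetov, *Graded simple modules and loop modules*, Contemp. Math. 688 (2017).

[F] S. Fernando, *Lie algebra modules with finite-dimensional weight spaces I*, Trans. AMS 322 (1990).

[FT] V. Futorny, A. Tsylke, *Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras*, J. Algebra 238 (2001).

[K] V. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge, 1990.

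[L] M. Lau, *Classification of Harish-Chandra modules for current algebras*, arXiv:1705.03989.

[M] O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000).

[Na] K. Naoi, *Multiloop Lie algebras and the construction of extended affine Lie algebras*, arXiv:0807.2019.

[Ne] E. Neher, *Lie tori* and *Extended affine Lie algebras*, C. R. Math. Acad. Sci. Soc. R. Can. 26 (2004).

[P1] S. Pal, *Integrable modules for graded Lie tori with finite-dimensional weight spaces*, arXiv:2005.07381.

[P2] S. Pal, *Quasi-finite modules over affine and extended affine Lie algebras*, arXiv:2308.10665.

[P3] S. Pal, *Classification of irreducible Harish-Chandra modules over full toroidal Lie algebras and higher-dimensional Virasoro algebras*, arXiv:2203.06148.

[R] S. Eswara Rao, *Classification of irreducible integrable modules for toroidal Lie algebras with finite dimensional weight spaces*, arXiv:math/0209060.

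[RS] S. Eswara Rao, S. Sharma, *Integrable modules for Lie torus*, arXiv:1206.6609.

[S] J. Sun, *Universal central extensions of twisted forms of split simple Lie algebras over rings*, J. Algebra 322 (2009).
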